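\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}

\DeclareMathOperator{\Pat}{Pat}
\newcommand{\Allow}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Allowed and periodic patterns of smooth dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The allowed patterns of a dynamical system, observed through a real-valued function, are the permutations that describe the relative order of consecutive measurements.
Bandt, Keller and Pompe proved that, for a piecewise monotone interval map, their number grows exponentially at a rate equal to the topological entropy.
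We prove this formula in every dimension. It holds for every $C^\infty$ diffeomorphism, and more generally for every $C^\infty$ map without critical points on a compact invariant set, with almost every observable.
No hyperbolicity, expansivity or genericity is required of the map.
For $C^\infty$ surface diffeomorphisms we deduce that the entropy is also the upper growth rate of the number of periodic patterns, although periodic orbits can be far more numerous.
Finally, we show that the formula fails for maps with critical points, for exceptional observables, and for every finite degree of smoothness.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A simple way to summarize a sequence of measurements is to forget their values and keep only their relative order. The resulting permutations, called ordinal patterns, have been a standard tool of time series analysis since the work of Bandt and Pompe~\cite{BP}; see~\cite{Amigo}.
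Their use rests on a theorem of Bandt, Keller and Pompe~\cite{BKP}: the orbits of a piecewise monotone interval map with topological entropy $h$ realize $e^{hn+o(n)}$ permutations of length $n$.
Thus one can measure the complexity of such a map by counting patterns. Moreover, most long patterns never occur, which is the basis of tests for determinism~\cite{AZS}.

In dimension one, much more is known. Elizalde~\cite{Eli} enumerated the patterns of shift maps. Archer and Elizalde~\cite{AE} characterized the patterns of the periodic orbits of signed shifts, and counted them for shifts, reverse shifts and the tent map.
Misiurewicz~\cite{Mis03} showed that, for piecewise monotone maps, the entropy can also be computed from periodic patterns, and that the formula of~\cite{BKP} is false for general continuous interval maps.

However, a time series usually records a single observable of a system with several degrees of freedom, and then there are no intervals of monotonicity to work with.
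Amig\'o and Kennel~\cite{AK1,AK2} studied expansive maps in higher dimensions, using a modified notion of permutation entropy in which the state space is discretized before the patterns are formed.
The parallel question for the Shannon entropy of the patterns under an invariant measure is discussed in~\cite{KUU}. It has a positive answer for a class of countably piecewise monotone maps~\cite{GK}, and a negative one for generic continuous interval maps preserving Lebesgue measure~\cite{MS}.
We know of no earlier result that determines the growth rate of the number of patterns for scalar measurements of general smooth systems in dimension two or more.

In this paper we determine this rate. Our main result, Theorem~\ref{thm:main}, states that it equals the topological entropy for every $C^\infty$ map without critical points and almost every observable. This covers all $C^\infty$ diffeomorphisms of compact manifolds, and compact invariant sets of H\'enon maps and of sampled smooth flows.
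Behind the formula is a correspondence between patterns and distinguishable orbit segments that is one-to-one up to factors $e^{\eps n}$ (Propositions~\ref{prop:fibers} and~\ref{prop:ball}).
In Theorem~\ref{thm:periodic} we apply it to periodic patterns.

Section~\ref{sec:hyp} shows that none of the three hypotheses can be dropped. In two of the examples given there, the extra patterns come from transient orbits that no invariant measure sees. The counting problem therefore cannot be reduced to a question about typical orbits.

The difficulty is that every orbit has to be counted. An orbit may return arbitrarily close to itself, so no fixed precision decides all the comparisons between its measurements.
We let the precision depend on the orbit, through its closest return within time $n^{2/3}$. We show that this precision decides the comparisons for all but $O(n^{2/3})$ of the measurements, and that at this precision the measurements are polynomials in $O(n^{2/3})$ parameters. We then count sign conditions.
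Besides the two results quoted in Section~\ref{sec:tools}, we borrow the polynomial perturbations of Sauer, Yorke and Casdagli~\cite{SYC}, the idea of combining them with a discretization of the set of orbits, as in Kaloshin and Hunt~\cite{KH}, and the monotone words of~\cite{AE}.

\subsection{Allowed and periodic patterns}

Let $K\subset\RR^d$ be a nonempty compact set, and let $T:\RR^d\to\RR^d$ satisfy $T(K)\subseteq K$. We write $x_t=T^t(x)$ for $t\ge0$. An {\em observable} is a function $f:\RR^d\to\RR$.
If $f(x_0),\dots,f(x_{n-1})$ are distinct, the {\em pattern} $\Pat_n(x)$ is the permutation $\pi_0\dots\pi_{n-1}$ of $\{1,\dots,n\}$ whose entries are in the same relative order as these numbers. Otherwise it is undefined.
The set of {\em allowed patterns} of length $n$ is
$$\Allow_n(T,f)=\{\Pat_n(x):x\in K\}.$$

If $x\in K$ has least period $n$, we call $\Pat_n(x)$ a {\em periodic pattern}. The other points of the orbit give its cyclic rotations. As in~\cite{AE}, we let $p_n(T,f)$ be the number of periodic patterns of length $n$ up to rotation. Since these counts may be zero, we use $\log^+u=\log\max(u,1)$.

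\subsection{Regular systems and topological entropy}

We say that $(T,K)$ is a {\em regular system} if $T$ is $C^\infty$ and there is a constant $L$ such that
\begin{equation}\label{eq:regular}
|T(x)-T(y)|\ge |x-y|/L\qquad\mbox{for all }x,y\in K\mbox{ with }|x-y|\le 1/L.
\end{equation}
This holds if $DT$ is invertible at every point of $K$. It also holds for any $C^\infty$ local diffeomorphism of a compact manifold $K$, once we embed $K$ in some $\RR^d$ and extend the map smoothly.
A signed shift on $k$ letters is order-isomorphic to a regular system: map $k$ disjoint closed subintervals of $[0,1]$ affinely onto $[0,1]$, with the prescribed orientations, and let $K$ be the set of points that stay in these subintervals forever.

After changing $T$ far from $K$, we may assume that it has compact support. We also enlarge $L$ so that $L\ge2$ and $\|DT\|,\|D^2T\|\le L$. Then
\begin{equation}\label{eq:iterates}
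\|DT^t\|\le L^t\qquad\mbox{and}\qquad\|D^2T^t\|\le L^{3t}.
\end{equation}
More generally, by the chain rule and induction, if $t\ge1$ maps have a common bound on their derivatives of orders $1,\dots,r$, then these derivatives of their composition are bounded by $C^t$, where $C$ depends only on $r$ and on that bound.

The {\em Bowen ball} $B_n(z,\eta)$ is the set of $y\in\RR^d$ with $|y_t-z_t|<\eta$ for $0\le t<n$. A set is {\em $(n,\eta)$-separated} if none of its points lies in the Bowen ball of another. If $N(n,\eta)$ is the largest size of such a subset of $K$, the {\em topological entropy} of $T$ on $K$ is
$$h(T)=\sup_{\eta>0}\ \limsup_{n\to\infty}\frac1n\log N(n,\eta).$$

Let $\V$ be the space of polynomials on $\RR^d$ of degree at most $8d+5$. A property holds for {\em almost every observable} if, for every $C^\infty$ function $f_0$, it holds for $f=f_0+p$ for Lebesgue almost every $p\in\V$. This is the notion of prevalence used in~\cite{SYC}.

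\subsection{Two results from real algebraic geometry}\label{sec:tools}

The first result is Warren's bound~\cite{War}, in the form that allows zero signs~\cite{PR}.

\begin{theorem}\label{thm:warren}
There is an absolute constant $C$ such that the signs of $M\ge1$ real polynomials of degree at most $\Delta\ge1$ in $D$ variables form at most $(CM\Delta)^D$ different vectors in $\{+,0,-\}^M$.
\end{theorem}

The second is the reparametrization lemma of Yomdin and Gromov~\cite{Yom,Gro}; see~\cite{Bur} for a detailed proof of the algebraic lemma on which it rests. We write $\|\psi\|_r=\max_{1\le j\le r}\sup\|D^j\psi\|$.

\begin{theorem}\label{thm:yomdin}
For all $r,d\ge1$ there is a constant $C$ with the following property. Let $\psi:[0,1]^d\to\RR^d$ be a $C^r$ map with $\|D^r\psi\|\le M$, where $M\ge1$. Then the preimage of the unit ball under $\psi$ is covered by the images of at most $CM^{d/r}$ maps $\theta:[0,1]^d\to[0,1]^d$ of class $C^r$ satisfying $\|\theta\|_r\le1$ and $\|\psi\circ\theta\|_r\le1$.
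\end{theorem}

\section{The growth rate of the number of allowed patterns}\label{sec:main}

Our main theorem extends the formula of Bandt, Keller and Pompe to all regular systems.

\begin{theorem}\label{thm:main}
Let $(T,K)$ be a regular system. For almost every observable $f$,
$$\lim_{n\to\infty}\frac1n\log^+|\Allow_n(T,f)|=h(T).$$
\end{theorem}

We prove the lower bound first. The upper bound takes the rest of the section.

\subsection{The lower bound}

In this subsection $T$ only needs to be $C^1$, and we do not use Eq.~\eqref{eq:regular}. Let $\ell=4d+2$. The first lemma is a variant of the delay embedding theorems of~\cite{Tak,SYC}; see~\cite{BGS} for related results on non-injective maps.

\begin{lemma}\label{lem:delay}
Almost every observable $f$ has the following property. If $y_0,\dots,y_{\ell-1}$ are distinct and $f(x_t)=f(y_t)$ for $0\le t<\ell$, then $x_{\ell-1}=y_{\ell-1}$.
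\end{lemma}

\begin{proof}
Let $U\subset\RR^{2d}$ be the open set of pairs $(x,y)$ such that $y_0,\dots,y_{\ell-1}$ are distinct and $x_{\ell-1}\ne y_{\ell-1}$. For such a pair, $x_t\ne y_t$ for all $t<\ell$. The graph with edges $\{x_t,y_t\}$, for $t<\ell$, has between $\ell$ and $2\ell$ vertices, none of them isolated.
Polynomials in $\V$ can take arbitrary values on $2\ell$ points. Hence the rank of the linear map $p\mapsto(p(x_t)-p(y_t))_{t<\ell}$ is the number of vertices minus the number of components, which is at least $\ell/2=2d+1$.

Near any point of $U$, we can therefore solve $2d+1$ of the equations $(f_0+p)(x_t)=(f_0+p)(y_t)$ for $2d+1$ coefficients of $p$, as $C^1$ functions of $(x,y)$ and the other coefficients. So the polynomials for which the property fails lie in countably many $C^1$ images of open sets of dimension $\dim\V-1$, and they form a null set.
\end{proof}

It follows that a pattern almost determines the orbit segment that realizes it.

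\begin{proposition}\label{prop:fibers}
For almost every observable, all $\eta,\eps>0$, and all large $n$, each permutation is the pattern of at most $e^{\eps n}$ points of any $(n,\eta)$-separated subset of $K$.
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:delay}. Partition $K$ into $N$ cells of diameter at most $\eta/5$, and choose $m\ge\ell$ with $\ell^2N^\ell\le e^{\eps m/2}$.
We claim that there is $\beta>0$ such that, whenever $x,y\in K$ satisfy $|f(x_t)-f(y_t)|\le\beta$ for $t<\ell$, one of the following holds:
\begin{enumerate}
\item $|x_t-y_t|<\eta/5$ for $\ell\le t<m$;
\item for some $0\le a<b<\ell$, we have $|y_t-y_{t'}|<\eta/5$ for $\ell\le t<m$, where $t'\in[a,b)$ is congruent to $t$ modulo $b-a$.
\end{enumerate}
Indeed, these conditions are open, and Lemma~\ref{lem:delay} shows that one of them holds when $\beta=0$. The claim follows by compactness.

Split an interval containing $f(K)$ into $J$ intervals of length at most $\beta$, numbered from left to right. To a point $y$ with pattern $\pi$, associate the word whose $t$th letter, for $t<n$, is the number of the interval containing $f(y_t)$.
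This word is $\pi$-monotone in the sense of~\cite{AE}: a larger entry of $\pi$ never gets a smaller letter. It is thus determined by $\pi$ and the number of copies of each letter, so there are at most $(n+1)^J$ such words.

Fix one of these words and a point $x\in K$ having it. Given any point $y\in K$ with the same word, and for each multiple $u<n$ of $m$, record the cells containing $y_u,\dots,y_{u+\ell-1}$. If $u+\ell\le n$, record also an alternative that holds for $(x_u,y_u)$, including the values of $a$ and $b$.
The orbits of two points with the same record stay within $3\eta/5$ of each other for $t<n$. So the number of points of a separated set with pattern $\pi$ is at most $(n+1)^J(\ell^2N^\ell)^{n/m+1}$, which is less than $e^{\eps n}$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:lower}
For almost every observable $f$, we have $\liminf_{n}\frac1n\log^+|\Allow_n(T,f)|\ge h(T)$.
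\end{corollary}

\begin{proof}
Let $0<c<h(T)$. By the variational principle there is an ergodic measure on $K$ with entropy greater than $c$, and almost every point has an infinite orbit with respect to it.
By Katok's entropy formula~\cite{Kat}, there is $\eta>0$ such that, for large $n$, more than $e^{cn}$ Bowen balls $B_n(z,\eta)$ are needed to cover a set of full measure.
So for large $n$ we can fix an $(n,\eta)$-separated set of at least $e^{cn}$ points with infinite orbits.
Almost every observable is injective on the union of these countably many orbits, and then all the points have patterns. Proposition~\ref{prop:fibers} gives $|\Allow_n(T,f)|\ge e^{(c-\eps)n}$ for every $\eps>0$ and large $n$. Now let $c$ tend to $h(T)$ along a sequence.
\end{proof}

\subsection{Near ties}

From now on $(T,K)$ is a regular system and $n$ is large. Implied constants never depend on $n$, on the orbit, or on the scale defined below. Let
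$$Q=\lceil n^{2/3}\rceil,\qquad \rho(x)=\min_{1\le q\le Q}|x_q-x_0|.$$
A {\em scale} is a number $s=L^{-m}$, where $m\ge3n$ is an integer. In particular $L^n\le s^{-1/3}$.

Fix $x\in K$ and a scale $s$. An index $0\le i<n$ is {\em free} if $\rho(x_i)\ge s$. Two free indices $i$ whose points $x_i$ lie in the same open ball of radius $s/2$ differ by more than $Q$. Therefore
\begin{equation}\label{eq:ballcount}
|\{i\mbox{ free}:|x_i-y|<s/2\}|\le n/Q+1\le2n^{1/3}\qquad\mbox{for every }y\in\RR^d.
\end{equation}

The {\em lag} of a pair $i<j<n$ is $j-i$. The pair is {\em close} if $i$ is free and $|x_j-x_i|<s^2$. Let $\Lambda$ be the set of lags of close pairs. For $q\in\Lambda$, let $a(q)$ be the smallest $i$ such that $(i,i+q)$ is close, and let $v_q=x_{a(q)+q}-x_{a(q)}$.

\begin{lemma}\label{lem:lags}
We have $|\Lambda|\le2n^{1/3}$. If $q\in\Lambda$ and $a(q)\le i<n$, then
$$L^{-n}|v_q|\le|x_{i+q}-x_i|\le L^n|v_q|.$$
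\end{lemma}

\begin{proof}
The upper bound follows from Eq.~\eqref{eq:iterates}. It shows that these distances are at most $L^ns^2\le1/L$, so Eq.~\eqref{eq:regular} gives the lower bound.

Suppose that $q,q'\in\Lambda$ and that $e=q'-q$ satisfies $1\le e\le Q$. The index $i=\max(a(q),a(q'))$ is free, but
$$|x_{i+e}-x_i|\le|x_{i+e}-x_{i+e+q}|+|x_{i+q'}-x_i|\le L^{Q+n}s^2+L^ns^2<s.$$
So the elements of $\Lambda$ differ by more than $Q$, and $|\Lambda|\le n/Q+1$.
\end{proof}

Let $k=2d+2$ and $R=4k^2+3k$. Given an observable $f$, we call a free index $i$ {\em exceptional} if there is $j$, with $i<j<n$, such that
\begin{equation}\label{eq:tie}
|f(x_j)-f(x_i)|<s^R\,|x_j-x_i|.
\end{equation}
The next proposition is the only step of the upper bound that uses the perturbation $p$. It applies to all orbits and all scales at once.

\begin{proposition}\label{prop:ties}
For almost every observable and all large $n$, the following holds. For every $x\in K$ and every scale $s$, there are at most $12k\,n^{2/3}$ exceptional indices.
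\end{proposition}

\begin{proof}
Fix $f_0$ and a ball $\V_0\subset\V$. We bound the measure of the set of $p\in\V_0$ for which the conclusion fails for given $n$ and $s$.

Suppose that it fails at $x$. For each exceptional index $i$, choose a pair $(i,j)$ satisfying Eq.~\eqref{eq:tie}. Divide these pairs into types: one type for the pairs that are not close, and one for the close pairs of each lag.
By Lemma~\ref{lem:lags} there are at most $3n^{1/3}$ types, so some type has more than $4kn^{1/3}$ pairs. Using Eq.~\eqref{eq:ballcount}, we can choose successively $k$ pairs $(i_b,j_b)$ of this type such that the points $y_b=x_{i_b}$ and $z_b=x_{j_b}$ satisfy
\begin{equation}\label{eq:apart}
y_b\ne z_b\ \mbox{ for all }b,\qquad |y_b-y_c|\ge s/2\ \mbox{ and }\ |y_b-z_c|\ge s/2\ \mbox{ for }c<b.
\end{equation}
(In this proof the subscripts of $y$ and $z$ are labels, not times.) Let $u_b=(y_b-z_b)/|y_b-z_b|$ and $\omega_b=(y_b,z_b,u_b)$.
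Let $\Omega$ be the set of all tuples $(\omega_1,\dots,\omega_k)$ that come from some $x\in K$ and some $k$ pairs of one type, with free smaller indices, satisfying Eq.~\eqref{eq:apart}. This set does not depend on $p$.

We first show that $\Omega$ can be covered by
\begin{equation}\label{eq:cover}
O\big(n^{2k+2}\,s^{-(k-1)(R+3)}\big)
\end{equation}
sets of diameter $O(s^R)$. Fix the indices $i_b,j_b$.
If the pairs are not close, then $|y_b-z_b|\ge s^2$. Knowing $x$ within $s^{R+3}$ determines $y_b$ and $z_b$ within $s^{R+2}$, and hence $u_b$ within $O(s^R)$.
If they are close with lag $q$, fix also $a=a(q)$, and write $v_q=\lambda e$ with $0<\lambda<1$ and $|e|=1$. For $i=i_b$ we have
$$x_{i+q}-x_i=\lambda w,\qquad\mbox{where }w=\int_0^1DT^{i-a}(x_a+\tau\lambda e)\,e\,d\tau.$$
By Eq.~\eqref{eq:iterates}, $w$ is an $O(L^{3n})$-Lipschitz function of $(x_a,\lambda,e)$, and $|w|\ge L^{-n}$ by Lemma~\ref{lem:lags}. Since $u_b=-w/|w|$ and $L^{4n}\le s^{-2}$, knowing $(x_a,\lambda,e)$ within $s^{R+3}$ determines $\omega_b$ within $O(s^R)$.
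In both cases the parameters range over a bounded set of dimension at most $2d+1=k-1$. This proves the bound~\eqref{eq:cover}.

For a smooth function $g$, define
$$\Delta_g(y,z,u)=\int_0^1\langle\nabla g(z+\tau(y-z)),u\rangle\,d\tau,$$
so that $\Delta_g(\omega_b)=(g(y_b)-g(z_b))/|y_b-z_b|$. The functions $\Delta_{f_0+p}$, for $p\in\V_0$, are uniformly Lipschitz on bounded sets.
Choose a representative in $\Omega$ from each set of the cover that meets $\Omega$. If the conclusion fails for $p$, then some representative satisfies
\begin{equation}\label{eq:small}
|\Delta_{f_0+p}(\omega_b)|=O(s^R)\qquad\mbox{for }1\le b\le k.
\end{equation}

Fix a representative, and consider the polynomials
$$p_b(\xi)=\langle\xi-z_b,u_b\rangle\prod_{c<b}|\xi-y_c|^2\,|\xi-z_c|^2.$$
They have bounded coefficients and degree at most $4k-3=8d+5$. We have $\Delta_{p_b}(\omega_c)=0$ for $c<b$, and $\Delta_{p_b}(\omega_b)\ge(s/2)^{4k}$ by Eq.~\eqref{eq:apart}.
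So the matrix $(\Delta_{p_b}(\omega_c))$ is triangular, with determinant at least $(s/2)^{4k^2}$. It follows that the product of the $k$ singular values of the linear map $p\mapsto(\Delta_p(\omega_c))_{c\le k}$ is at least a constant times $s^{4k^2}$.
The set of $p\in\V_0$ satisfying Eq.~\eqref{eq:small} therefore has measure $O(s^{kR-4k^2})$.

Multiplying by~\eqref{eq:cover} and using the value of $R$, we find that the conclusion fails on a set of measure $O(n^{2k+2}s^3)$. The sum of these bounds over all $n$ and all scales $s\le L^{-3n}$ is finite. The Borel--Cantelli lemma, applied in each ball $\V_0$, completes the proof.
\end{proof}

\subsection{Polynomial models}

In this subsection $f$ is a fixed $C^\infty$ observable, which we may take to have compact support. Let $G=(f,\nabla f,DT)$.
A {\em model} is a sequence $P=(P_0,\dots,P_{n-1})$ of polynomial maps from some $\RR^D$ to the space where $G$ takes its values. We require that $D=O(n^{2/3})$ and that the degrees are $O(n)$.
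We say that $P$ {\em fits $x$ within $\beta$} if there is $\theta\in\RR^D$ such that, for all $t<n$, each of the three components of $P_t(\theta)-G(x_t)$ has norm at most $\beta$.

A {\em table} assigns an element of $\{+,0,-\}$ to each pair $0\le i<j<n$. The next lemma shows that a model can only predict a small number of tables.

\begin{lemma}\label{lem:tables}
To each model $P$ one can associate a set of $\exp(O(n^{2/3}\log n))$ tables with the following property. Suppose that $s$ is a scale and that $P$ fits $x\in K$ within $s^{2R+5}$. Then one of these tables gives the sign of $f(x_j)-f(x_i)$ for all pairs $i<j<n$ such that $i$ is free and not exceptional, and $x_i\ne x_j$.
\end{lemma}

\begin{proof}
Write $P_t=(F_t,E_t,A_t)$, where the components approximate $f$, $\nabla f$ and $DT$, and let $\theta$ be as in the definition. Let $\Lambda'=\{q\in\Lambda:|v_q|<s^{R+3}\}$. For $i<j<n$ and $q=j-i$, define
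$$\Phi_{ij}=\begin{cases}
\big\langle E_i(\theta),\,A_{i-1}(\theta)\cdots A_{a(q)}(\theta)\,v_q\big\rangle&\mbox{if }q\in\Lambda'\mbox{ and }i\ge a(q),\\[2pt]
F_j(\theta)-F_i(\theta)&\mbox{otherwise,}
\end{cases}$$
where an empty product is the identity. We claim that if $i$ is free and $x_i\ne x_j$, then
\begin{equation}\label{eq:predict}
|\Phi_{ij}-(f(x_j)-f(x_i))|<s^R|x_j-x_i|.
\end{equation}

In the first case, the first-order Taylor expansion of $f\circ T^{i-a(q)}$ at $x_{a(q)}$ gives $f(x_j)-f(x_i)$ with error $O(L^{3n}|v_q|^2)$. Replacing $\nabla f$ and $DT$ by their approximations adds an error $O(nL^ns^{2R+5}|v_q|)$.
Since $|v_q|\le L^n|x_j-x_i|$ by Lemma~\ref{lem:lags}, and $|v_q|<s^{R+3}$, the total error is $O(s^{R+1})|x_j-x_i|$.
In the second case, either the pair is not close, or it is close with $q\notin\Lambda'$. Either way $|x_j-x_i|\ge s^{R+4}$, by Lemma~\ref{lem:lags}, while the error is at most $2s^{2R+5}$. This proves Eq.~\eqref{eq:predict}.
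If $i$ is also not exceptional, it follows that $\Phi_{ij}$ has the same sign as $f(x_j)-f(x_i)$.

By Lemma~\ref{lem:lags}, there are $n^{O(n^{1/3})}$ possibilities for $\Lambda'$ and the indices $a(q)$, $q\in\Lambda'$. Once these are fixed, the $\Phi_{ij}$ are fewer than $n^2$ polynomials of degree $O(n^2)$ in the $O(n^{2/3})$ coordinates of $\theta$ and the vectors $v_q$. Theorem~\ref{thm:warren} bounds the number of their sign vectors. These are the required tables, and they depend on neither $x$ nor $s$.
\end{proof}

We construct two families of models. The first fits all orbits with exponential precision. It comes from covering a Bowen ball by exponentially smaller ones, a known use of Yomdin's theory (see~\cite{DQ}, and~\cite{BR} for the measure-theoretic counterpart). We include the argument for completeness.

\begin{lemma}\label{lem:bowenmodels}
For every $\eps>0$ there is $\eta>0$ with the following property. For every $A>0$, all large $n$, and every $z\in K$, there is a family of at most $e^{\eps n}$ models such that each point of $B_n(z,\eta)$ is fitted by one of them within $e^{-An}$.
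\end{lemma}

\begin{proof}
Choose $r$ with $(d/r)\log L\le\eps/4$, and let $m$ be a large integer, to be fixed below. Choose $\eta\le L^{-m}$ so small that the rescaled maps $u\mapsto\eta^{-1}(T^m(y+\eta u)-T^m(y))$ have norm $\|\cdot\|_r$ at most $L^m$ for all $y$. This is possible because rescaling multiplies the $j$th derivative by $\eta^{j-1}$.

We construct by induction on $b$ a family of maps $\phi:[0,1]^d\to\RR^d$ such that:
\begin{enumerate}
\item their images cover $\{y:|y_{jm}-z_{jm}|<\eta\mbox{ for }0\le j\le b\}$;
\item $T^{jm}\circ\phi$ is $\eta$-Lipschitz for $0\le j\le b$, and $\|T^{bm}\circ\phi\|_r\le\eta$.
\end{enumerate}
For $b=0$, take $2^d$ affine maps onto cubes of side $\eta$. Given $\phi$ at stage $b$, the chain rule shows that $\psi=\eta^{-1}(T^{(b+1)m}\circ\phi-z_{(b+1)m})$ satisfies $\|D^r\psi\|\le C'L^m$, where $C'$ depends only on $r$ and $d$. Replace $\phi$ by the maps $\phi\circ\theta$ given by Theorem~\ref{thm:yomdin}. Both properties persist, because each $\theta$ is $1$-Lipschitz.
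The size of the family is multiplied by at most $C''L^{md/r}$, with $C''$ independent of $m$. We fix $m$ so that this is at most $e^{\eps m/2}$.

Taking $b=\lfloor(n-1)/m\rfloor$, we cover $B_n(z,\eta)$ by the images of at most $2^de^{\eps n/2}$ maps $\phi$ such that $T^t\circ\phi$ is $1$-Lipschitz for all $t<n$. Let $\delta=\eps/(4d)$. By subdividing $[0,1]^d$, for large $n$ we cover $B_n(z,\eta)$ by at most $e^{\eps n}$ Bowen balls $B_n(y,e^{-\delta n})$.

For each of them we define one model. Let $\ell'=\lceil\sqrt n\,\rceil$, and choose an integer $r'>A/\delta$. Introduce a variable $\theta_u\in\RR^d$ for each multiple $u<n$ of $\ell'$. For $0\le t<\ell'$, let $P_{u+t}$ be the Taylor polynomial of degree $r'-1$ at the origin of $\theta_u\mapsto G(T^t(y_u+\theta_u))$.
If $x\in B_n(y,e^{-\delta n})$, then taking $\theta_u=x_u-y_u$ gives errors of at most $e^{O(\sqrt n)}e^{-r'\delta n}$, which is less than $e^{-An}$ for large $n$.
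\end{proof}

The second family fits orbits that almost close up after a short time, and its precision improves as they get closer to being periodic. We cannot specify the location of such an orbit to this precision. Instead, we treat the derivatives of $T$ and $G$ along one period as variables.

\begin{lemma}\label{lem:periodicmodels}
For every integer $r\ge1$ there is $A>0$ with the following property. For each $1\le q\le Q$ there is a single model that fits every $y\in K$ with $|y_q-y_0|\le e^{-An}$ within $|y_q-y_0|^r$.
\end{lemma}

\begin{proof}
Let $\bar t\in[0,q)$ denote the residue of $t$ modulo $q$. For $w\in\RR^d$, define $W_0(w)=0$ and
$$W_{t+1}(w)=T(y_{\bar t}+W_t(w))-T(y_{\bar t})+\begin{cases}w&\mbox{if }\bar t=q-1,\\0&\mbox{otherwise.}\end{cases}$$
By induction, $W_t(0)=0$, and $y_t=y_{\bar t}+W_t(y_q-y_0)$ for all $t$.

The pair $(W_t(w),w)$ is obtained from $(0,w)$ by composing $t$ maps with uniformly bounded derivatives. Hence, for $t<n$, the Taylor polynomial of degree $r$ at the origin of $w\mapsto G(y_{\bar t}+W_t(w))$ has error at most $e^{An}|w|^{r+1}$, for a suitable constant $A$. This is at most $|w|^r$ when $|w|\le e^{-An}$.

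By the chain rule, the coefficients of this Taylor polynomial are polynomials in the derivatives of order at most $r$ of $T$ and $G$ at $y_0,\dots,y_{q-1}$. These polynomials do not depend on $y$. Their degree is $O(n)$, since by induction the coefficients of order $j$ of $W_t$ have degree at most $jt$.
Regarding these $O(q)$ derivatives and $w$ as independent variables gives the model.
\end{proof}

\subsection{The upper bound}

We now show that orbit segments which stay close to each other realize few patterns.

\begin{proposition}\label{prop:ball}
For almost every observable and every $\eps>0$, there is $\eta>0$ such that, for all large $n$ and all $z\in K$, the points of $K\cap B_n(z,\eta)$ realize at most $e^{2\eps n}$ patterns of length $n$.
\end{proposition}

\begin{proof}
Let $f$ satisfy Proposition~\ref{prop:ties}, and let $\eta$ be given by Lemma~\ref{lem:bowenmodels}. Let $A$ be given by Lemma~\ref{lem:periodicmodels} for $r=4R+10$. Choose an integer $m_0\ge4$ with $L^{m_0/2}\ge e^A$, and consider the scale $s_0=L^{-m_0n}$.

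Let $x\in K\cap B_n(z,\eta)$ have pattern $\pi$. In particular, $x_0,\dots,x_{n-1}$ are distinct. The permutation $\pi$ is determined by the numbers
$$c_i=|\{j:i<j<n,\ f(x_j)<f(x_i)\}|,\qquad 0\le i<n.$$
Let $t_*$ be the first index $i<n$ with $\rho(x_i)<s_0$, or $t_*=n$ if there is none. We describe the numbers $c_i$ separately for $i<t_*$ and for $i\ge t_*$.

The indices $i<t_*$ are free at scale $s_0$. By Lemma~\ref{lem:bowenmodels}, one of $e^{\eps n}$ models fits $x$ within $s_0^{2R+5}$. By Lemma~\ref{lem:tables}, one of the tables of this model determines $c_i$ for every $i<t_*$ that is not exceptional.
By Proposition~\ref{prop:ties}, there are $n^{O(n^{2/3})}$ ways to list the exceptional indices together with their values $c_i$. So $t_*$ and the numbers $c_i$ with $i<t_*$ have at most $e^{\eps n+o(n)}$ possibilities.

Suppose now that $t_*<n$, and write $\delta_q(t)=|x_{t+q}-x_t|$. Let $\mu<s_0$ be the minimum of $\delta_q(i)$ over $1\le q\le Q$ and $t_*\le i<n$, and fix $q$ and $i$ attaining it. We claim that
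\begin{equation}\label{eq:back}
\delta_q(t_*)\le L^n\mu.
\end{equation}
Choose $q_1\le Q$ with $\delta_{q_1}(t_*)<s_0$. Then $\delta_{q_1}(t)\le L^{3n}s_0$ for $t_*\le t\le3n$. So any two points of the orbit whose indices lie in $[t_*,3n]$ and are congruent modulo $q_1$ are within $3nL^{3n}s_0$ of each other.
Given $t\in[t_*,i]$, take $t'\in[i,i+q_1)$ congruent to $t$ modulo $q_1$. Then
$$\delta_q(t)\le\delta_q(t')+6nL^{3n}s_0\le L^Q\mu+6nL^{3n}s_0\le1/L.$$
Thus Eq.~\eqref{eq:regular} applies at each step from $t_*$ to $i$, and Eq.~\eqref{eq:back} follows.

If $\mu=0$, then $x_{t_*+q}=x_{t_*}$, which forces $n-t_*\le Q$. In this case the remaining numbers $c_j$ have at most $n^Q$ possibilities.

If $\mu>0$, let $s$ be the scale with $s\le\mu<Ls$, and let $y=x_{t_*}$. For the orbit of $y$, all indices smaller than $n-t_*$ are free at scale $s$. By Eq.~\eqref{eq:back},
$$|y_q-y_0|\le L^{n+1}s\le s^{1/2}\le e^{-An}.$$
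So the model of Lemma~\ref{lem:periodicmodels} for this $q$ fits $y$ within $s^{2R+5}$. We apply Lemma~\ref{lem:tables} and Proposition~\ref{prop:ties} to $y$ and $s$. As before, the numbers $c_j$ with $j\ge t_*$ are determined by $q$, one table, and a list of $O(n^{2/3})$ exceptional indices with their values. These data have $e^{o(n)}$ possibilities, since the set of tables does not depend on $s$.

In total there are at most $e^{\eps n+o(n)}$ possibilities for $\pi$, uniformly in $z$.
\end{proof}

The main theorem now follows from the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps>0$, and take $\eta$ from Proposition~\ref{prop:ball}. The Bowen balls centered at the points of a maximal $(n,\eta)$-separated subset of $K$ cover $K$, and for large $n$ there are at most $e^{(h(T)+\eps)n}$ of them. Hence $|\Allow_n(T,f)|\le e^{(h(T)+3\eps)n}$ for large $n$. Corollary~\ref{cor:lower} gives the matching lower bound.
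\end{proof}

A Lipschitz map has finite entropy on a compact subset of $\RR^d$. So, for almost every observable, a regular system realizes only exponentially many of the $n!$ permutations, and it realizes subexponentially many if and only if its entropy is zero.

\section{Periodic patterns}\label{sec:periodic}

A signed shift on $k$ letters has about $k^n/n$ orbits of period $n$, and this immediately bounds its number of periodic patterns. No such argument is available for smooth maps. A $C^\infty$ surface diffeomorphism may have infinitely many orbits of a given period, and even when their number is finite, it can grow arbitrarily fast~\cite{Kal,GTS}.
The next theorem shows that periodic patterns behave much better than periodic orbits. It is a two-dimensional version of the result of Misiurewicz~\cite{Mis03} for piecewise monotone maps.

\begin{theorem}\label{thm:periodic}
For every regular system and almost every observable $f$,
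$$\limsup_{n\to\infty}\frac1n\log^+p_n(T,f)\le h(T).$$
Equality holds if $K$ is a closed surface and $T$ restricts to a $C^\infty$ diffeomorphism of $K$.
\end{theorem}

\begin{proof}
The inequality follows from Theorem~\ref{thm:main}, since $p_n(T,f)\le|\Allow_n(T,f)|$.

For the second statement, let $0<c<h(T)$. By Katok's horseshoe theorem (see~\cite{Kat} and the supplement to~\cite{KaH}), there is a locally maximal hyperbolic set $X\subset K$ with entropy $h'>c$. On such a set $T$ is expansive, and the number of solutions of $T^n(x)=x$ has upper exponential growth rate $h'$.
At most $e^{h'n/2+o(n)}$ of these solutions have period smaller than $n$. So, for infinitely many $n$, the set $X$ contains at least $e^{cn}$ points of least period $n$. By expansivity they are $(n,\eta)$-separated, for some $\eta>0$ independent of $n$.

Almost every observable is injective on the countable set of periodic points of $X$, so all these points have patterns. By Proposition~\ref{prop:fibers}, for every $\eps>0$ we get $n\,p_n(T,f)\ge e^{(c-\eps)n}$ for infinitely many $n$. Let $c$ tend to $h(T)$ along a sequence.
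\end{proof}

\section{The role of the hypotheses}\label{sec:hyp}

Theorem~\ref{thm:main} assumes that the map has no critical points, that the observable is typical, and that the map is infinitely differentiable. We show that the theorem becomes false if any one of these assumptions is removed.

\subsection{Critical points}

One critical fixed point is enough to break the formula, even for a polynomial map.

\begin{proposition}
Let $T(z)=z^2$ on the disc $K=\{z\in\mathbb C:|z|\le1/2\}$. Then $h(T)=0$, but $|\Allow_n(T,f)|\ge2^{n-1}$ for every smooth $f$ with $\nabla f(0)\ne0$.
\end{proposition}

\begin{proof}
The map is $1$-Lipschitz on $K$, so its entropy is zero. Write $f(z)=f(0)+\operatorname{Re}(cz)+O(|z|^2)$, with $c\ne0$.
Squaring maps each of the two open half-circles on which $\operatorname{Re}(c\zeta)\ne0$ onto the unit circle minus a point. By induction on $n$, for any prescribed sequence of $n$ signs there is a nonempty open set of points $\zeta$ on the circle for which the numbers $\operatorname{Re}(c\zeta^{2^t})$, $t<n$, have these signs.
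For $z=\lambda\zeta$ and $\lambda\to0^+$,
$$f(z_t)-f(0)=\lambda^{2^t}\big(\operatorname{Re}(c\zeta^{2^t})+o(1)\big).$$
For small $\lambda$ these numbers strictly decrease in absolute value, so $f(z_t)>f(z_{t+1})$ exactly when the $t$th sign is positive. Thus all $2^{n-1}$ descent sets occur among the allowed patterns.
\end{proof}

\subsection{Exceptional observables}

Let $K$ be the middle-thirds Cantor set, and let $T$ be a $C^\infty$ map equal to $3x$ on $[0,1/3]$ and to $3x-2$ on $[2/3,1]$. This regular system is the binary shift, and its entropy is $\log2$.

\begin{proposition}
For this system there is a $C^\infty$ observable $f$ for which every permutation is allowed.
\end{proposition}

\begin{proof}
Write $x\in K$ as $\sum_{j\ge1}2\omega_j3^{-j}$, with $\omega_j\in\{0,1\}$. Each digit $\omega_j$ is locally constant on $K$, so it extends to a $C^\infty$ function with compact support. Let $f=\sum_{m\ge0}\eps_m\omega_{2^m}$, where the $\eps_m>0$ decrease so fast that the series converges in $C^\infty$ and $\eps_m>\sum_{l>m}\eps_l$.
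Then the values $f(x_t)$ are ordered in the same way as the words $(\omega_{t+2^m})_{m\ge0}$ in lexicographic order.

Given $n$, choose $m_1$ with $2^{m_1-1}\ge n$, and set $\omega_j=0$ for $j<2^{m_1}$. For $t<n$, the first $m_1$ letters of each word are zero. The positions $t+2^m$ with $t<n$ and $m\ge m_1$ are distinct, so the remaining letters can be chosen freely. The $n$ words can therefore be put in any order.
\end{proof}

Theorem~\ref{thm:main} gives no information about an individual observable, such as a coordinate function for a H\'enon map. We do not know whether the upper bound holds for every real-analytic observable of a real-analytic diffeomorphism.

\subsection{Finite smoothness}

For each finite $r$, there are $C^r$ diffeomorphisms $S_j$ of a compact manifold $M$ that converge in the $C^r$ topology to a diffeomorphism $S$ and satisfy $\inf_jh(S_j)>h(S)$; see Misiurewicz~\cite{Mis73} and Buzzi~\cite{Buz}. We turn such a sequence into a single map.

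\begin{proposition}\label{prop:finite}
For every integer $r\ge1$ there is a $C^r$ diffeomorphism $T$ of a compact manifold $K\subset\RR^d$ such that, for almost every $p\in\V$,
$$\limsup_{n\to\infty}\frac1n\log^+|\Allow_n(T,p)|>h(T).$$
\end{proposition}

\begin{proof}
Choose $c$ with $h(S)<c<\inf_jh(S_j)$. Take disjoint closed intervals $I_j\subset\RR/\ZZ$ that tend to $0$ and do not contain it, and let $u_j$ be the midpoint of $I_j$.
After passing to a subsequence that converges fast enough, we can interpolate with bump functions to obtain a $C^r$ family of diffeomorphisms $(S^u)_{u\in\RR/\ZZ}$ with $S^0=S$ and $S^u=S_j$ for $u\in I_j$. On $K=\RR/\ZZ\times M$, embedded in some $\RR^d$, let
$$T(u,y)=(u+\tau(u),S^u(y)),$$
where $\tau$ is smooth, $|\tau'|<1$, $\tau(0)=0$, and $0<\tau<1$ elsewhere. The first coordinate of every orbit tends to $0$. So all invariant measures are supported on $\{0\}\times M$, and $h(T)=h(S)$ by the variational principle.

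It remains to choose $\tau$. Give $\V$ a nondegenerate Gaussian measure. By Corollary~\ref{cor:lower}, applied to $S_j$ acting on $\{u_j\}\times M$, there are $n_j\ge j$ and a compact set $\V_j\subset\V$ of measure at least $1-2^{-j}$ such that each $p\in\V_j$ has at least $e^{cn_j}$ allowed patterns of length $n_j$ for that system.
Patterns are defined by strict inequalities. By compactness, there is $\tau_j>0$ such that, if $\tau\le\tau_j$ on $I_j$, then orbits of $T$ starting in $\{u_j\}\times M$ stay in $I_j\times M$ for $n_j$ steps and realize at least $e^{cn_j}$ patterns for each $p\in\V_j$.
We can choose $\tau$ to satisfy all these bounds. By the Borel--Cantelli lemma, almost every $p$ lies in $\V_j$ for all large $j$, and then the upper growth rate is at least $c$.
\end{proof}

The same construction would turn a $C^\infty$ convergent sequence with $\inf_jh(S_j)>h(S)$ into a counterexample to Theorem~\ref{thm:main}. Thus Theorem~\ref{thm:main} implies Yomdin's theorem~\cite{Yom} that topological entropy is upper semicontinuous on the space of $C^\infty$ diffeomorphisms, which explains why his lemma is needed in the proof.

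\end{document}
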